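\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bU}{\mathbf{U}}
\allowdisplaybreaks

\begin{document}

\title[Failure of the WIDE approach for quasilinear waves]{Failure of the Weighted Inertia-Dissipation-Energy approach for quasilinear wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Giorgi proposed to solve nonlinear wave equations by minimizing weighted functionals over entire trajectories and letting a parameter go to $0$. The method works for semilinear equations, and its validity for general energies has been an open question. We give a negative answer. We construct a quasilinear wave system in one space dimension, with smooth, autonomous, uniformly elliptic coefficients, and $C^1$ initial data, such that the minimizers are compact but none of their limit points is a weak solution. The time horizon may be finite or infinite, and a small damping is allowed. On a finite horizon, the same minimizers solve uniformly convex problems, and the example extends to a two-dimensional system in divergence form with convex energy. The proof combines a near-critical focusing of energy with perturbations of the data that are too fine for the functionals to detect.
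\end{abstract}
\maketitle

\section{Introduction}

Given a nonnegative energy $\cW$ and a damping coefficient $\nu\ge0$, the wave equation
\begin{equation}\label{eq:abstract}
U_{tt}+\nu U_t+\cW'(U)=0
\end{equation}
can be approached by minimizing the \emph{Weighted Inertia-Dissipation-Energy} (WIDE) functionals
\begin{equation}\label{eq:WIDE}
I_\eps(U)=\int_0^T\e^{-t/\eps}\Big(\frac{\eps^2}2\|U_{tt}\|^2+\frac{\eps\nu}2\|U_t\|^2+\cW(U)\Big)\d t
\end{equation}
among trajectories with prescribed initial position and velocity. The Euler-Lagrange equation of $I_\eps$ is an elliptic-in-time regularization of \eqref{eq:abstract}, and one expects to recover a solution in the \emph{causal limit} $\eps\to0$. For the semilinear wave equation this was conjectured by {\sc De Giorgi} \cite{DG}. It was proved, up to subsequences, in \cite{St} for $T<\infty$ and in \cite{ST12} for $T=\infty$.

The method has since been extended to linear damping \cite{LS,ST16}, forcing terms \cite{TT}, moving domains \cite{DD}, dynamic plasticity \cite{DS}, and wave maps \cite{GW}. Akagi, B\"ogelein, Marveggio \& Stefanelli \cite{ABMS} treat doubly nonlinear waves, where a nonlinear damping has to be identified in the limit as well. In all these existence results, the highest space derivatives enter the energy through a fixed quadratic form.

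The construction, on the other hand, makes sense for almost any $\cW$. Following De Giorgi, Serra \& Tilli \cite{ST16} ask whether it solves \eqref{eq:abstract} in general. For a wide class of energies they show that the minimizers converge, up to subsequences, to a trajectory satisfying the energy inequality. Whether this trajectory is a solution in the quasilinear case is left open. A positive answer would reduce the global solvability of quasilinear wave systems to a minimization problem, often a convex one.

The aim of this paper is to show that the answer is negative, already for local and autonomous energies. {\bf Theorem \ref{thm:main}} provides an energy
\[
\cW(U)=\frac12\int_\Omega A(U)U_x\cdot U_x\d x,\qquad \Omega\subset\R,
\]
with $A$ smooth, diagonal, bounded, and uniformly positive, together with $C^1$ initial data, for which \emph{no} subsequence of minimizers converges to a weak solution. The equation is violated in the interior of the space-time domain, so that the conclusion does not depend on how initial, boundary, or admissibility conditions are interpreted.

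Convexity does not help. On a finite horizon, the same trajectories are the unique minimizers of uniformly convex WIDE functionals. {\bf Theorem \ref{thm:div}} transfers the example to a system of the form $V_{tt}+\nu V_t=\operatorname{div}D\widehat W(\nabla V)$ with $\widehat W$ convex.

The example rests on two observations. The first concerns the equation. We consider two coupled fields $u$ and $w$, whose mean values grow in time and act as clocks. At first, the speed of $u$ depends on $u$, and a suitable wave steepens. This nonlinearity switches off just before the wave breaks, so that a fixed amount of energy stays on a set of very small measure. Later on, the speed of $u$ starts to depend on $w$, and the concentrated energy exerts a force on $w$. In the limit of complete concentration this force survives, while the wave producing it does not.

The second observation concerns the functionals. For fixed $\eps$, the minimizers do not detect sufficiently fine oscillations in the data, but the equation does. By superposing such oscillations we build a single datum that looks closer and closer to the breaking threshold as $\eps$ decreases. The minimizers then shadow a sequence of smooth solutions whose concentration increases indefinitely.

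Let us indicate the origin of our tools and the limits of the result. The steepening is that of the variational wave equation $u_{tt}=c(u)(c(u)u_x)_x$, see \cite{HS,GHZ}. We use a variant of the characteristic coordinates of Bressan \& Zheng \cite{BZ}, who also showed that energy can stay concentrated only where $c'(u)=0$. Coupled waves with different speeds are studied in \cite{AH}. The estimates on the minimizers follow the time-reparametrization method of \cite{ST12,ST16}, and the comparison with smooth solutions is the relative energy method of Dafermos \cite{Da}. Our data are $C^1$ but not $C^\infty$. Our convex integrands take the value $+\infty$, although only away from the range of the minimizers. The bound $\|\cW'\|\le C(1+\cW^\theta)$, assumed in \cite{ST16} with $\theta<1$, holds here with $\theta=1$. In particular, the cases of the $p$-Laplacian and of the Kirchhoff equation are not decided by this paper.

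We state the main results in Section \ref{sec:main} and collect some preliminary material in Section \ref{sec:prelim}. The minimizers are studied in Section \ref{sec:min}, and the concentrating solutions are built in Section \ref{sec:conc}. The causal limit is taken in Section \ref{sec:causal}. Convex energies are discussed in Section \ref{sec:convex}.

\section{Setting and main results}\label{sec:main}

Let $\Omega=(-20,20)$ and $Q=(0,3)\times\Omega$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and the scalar product of $L^2(\Omega)$, and $\|\cdot\|_\infty$ is the supremum norm.

Fix concave functions $b_1,b_2\in C^\infty(\R)$, affine near $\pm\infty$, such that
\begin{align*}
&b_1=1\ \text{on }[0,\infty),\quad b_1(-1)=1/16,\\
&b_2=0\ \text{on }(-\infty,0],\quad b_2'<0\ \text{on }(0,\infty),\quad b_2(2)=-1/2 .
\end{align*}
Fix also a nondecreasing $\kappa\in C^\infty(\R)$, constant on $(-\infty,0]$, with $\kappa\ge1/22$ and $\kappa(s)=s$ for $s\ge1/20$. For $U=(u,w)$ and $P=(P_1,P_2)$ in $\R^2$ set
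\[
b(U)=b_1(u)+b_2(w),\qquad a(U)=\frac1{\kappa(b(U))},\qquad W(U,P)=\frac12a(U)P_1^2+\frac{25}2P_2^2 .
\]
All derivatives of $a$ are bounded, $1\le a\le22$, and $a_u\le0\le a_w$. With $\cW(U)=\int_\Omega W(U,U_x)\d x$, equation \eqref{eq:abstract} becomes the strictly hyperbolic system
\begin{align}
&u_{tt}+\nu u_t-(a(U)u_x)_x+\tfrac12a_u(U)u_x^2=0,\label{eq:u}\\
&w_{tt}+\nu w_t-25w_{xx}+\tfrac12a_w(U)u_x^2=0.\label{eq:w}
\end{align}
A \emph{weak solution} is any $U\in H^1(Q;\R^2)$ that solves \eqref{eq:u}-\eqref{eq:w} in the sense of distributions in $Q$.

The initial velocity is always the constant $U_1=(1,1)$. Given $T\in[3,\infty]$ and $U_0\in H^1(\Omega;\R^2)$, we minimize \eqref{eq:WIDE} on the set $K(U_0)$ of all $U$ such that
\[
U\in H^2(0,T';L^2(\Omega))\cap L^2(0,T';H^1(\Omega))\ \text{ for all finite }T'\le T,\quad U(0)=U_0,\quad U_t(0)=U_1 .
\]
No boundary condition is imposed, which corresponds to Neumann conditions for \eqref{eq:u}-\eqref{eq:w}.

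One copy of the system suffices for a counterexample along some sequence $\eps_k\to0$. In order to rule out all sequences we use two uncoupled copies. For $\bU=(U^{\rm e},U^{\rm o})$ with values in $\R^4$, we let $\mathbf I_\eps(\bU)=I_\eps(U^{\rm e})+I_\eps(U^{\rm o})$ on $K(U_0^{\rm e})\times K(U_0^{\rm o})$. This is the WIDE functional of the energy $\cW(U^{\rm e})+\cW(U^{\rm o})$. We call $\bU$ a weak solution if both $U^{\rm e}$ and $U^{\rm o}$ are.

Eventually, we introduce the integrand
\begin{equation}\label{eq:Wc}
W^{\rm c}(U,P)=\sup_{r\in\R}\Big(rP_1-\frac12b(U)r^2\Big)+\frac{25}2P_2^2 .
\end{equation}
Since $b$ is concave, $W^{\rm c}$ is jointly convex and lower semicontinuous. It is smooth on $\{b>0\}$, where its first term equals $P_1^2/(2b)$, and it coincides with $W$ on $\{b\ge1/20\}$. We write $I^{\rm c}_\eps$ and $\mathbf I^{\rm c}_\eps$ for the functionals with $W^{\rm c}$ in place of $W$. For $T<\infty$ they are uniformly convex with respect to the norm of $H^2(0,T;L^2(\Omega))$.

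\begin{theorem}[Failure of the causal limit]\label{thm:main}
There is $\nu_0>0$ such that, for all $\nu\in[0,\nu_0]$ and $T\in[3,\infty]$, one can find $\bU_0=(U_0^{\rm e},U_0^{\rm o})\in C^1(\overline\Omega;\R^4)$ and $\eps_0>0$ with the following properties.
\begin{itemize}
\item[i)] For $\eps\le\eps_0$, the functional $\mathbf I_\eps$ admits minimizers. The set of all these minimizers is bounded in $H^1(Q)$ and relatively compact in $C(\overline Q)$.
\item[ii)] If $\eps_k\to0$, $\bU_k$ minimizes $\mathbf I_{\eps_k}$, and $\bU_k\to\bU$ in the sense of distributions in $Q$, then $\bU$ is not a weak solution.
\item[iii)] If $T=3$ and $\eps\le\eps_0$, the minimizer of $\mathbf I_\eps$ is unique, and it is also the unique minimizer of the convex functional $\mathbf I^{\rm c}_\eps$. Both of its blocks take values in a compact subset of $\{b>1/20\}$, independent of $\eps$.
\end{itemize}
\end{theorem}

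In two space dimensions, the energy can be taken to depend on the gradient only. Let $\mathbb T=\R/2\pi\mathbb Z$.

\begin{theorem}[Systems in divergence form]\label{thm:div}
There is a convex and lower semicontinuous $\widehat W:\R^{8\times2}\to[0,\infty]$, smooth in the interior of its domain, with the following property. For $T=3$ and $\nu\in[0,\nu_0]$ there are initial data in $C^1(\overline\Omega\times\mathbb T;\R^8)$ such that, for small $\eps$, the WIDE functional of the energy $\int_{\Omega\times\mathbb T}\widehat W(\nabla V)$ has a unique minimizer $V_\eps$. The family $(V_\eps)$ is relatively compact for the uniform convergence. If $V$ is any of its limit points as $\eps\to0$, then $\nabla V$ lies almost everywhere in the interior of the domain of $\widehat W$ and $D\widehat W(\nabla V)$ is integrable, but $V$ does not solve
\begin{equation}\label{eq:div}
V_{tt}+\nu V_t=\operatorname{div}D\widehat W(\nabla V)
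\end{equation}
in the sense of distributions.
\end{theorem}

Theorem \ref{thm:main}.i-ii is proved in Section \ref{sec:causal}. Theorem \ref{thm:main}.iii and Theorem \ref{thm:div} are proved in Section \ref{sec:convex}.

\section{Preliminary material}\label{sec:prelim}

Let $\mathcal X=W^{1,\infty}(0,3;L^2(\Omega))\cap L^2(0,3;H^1(\Omega))$.

\begin{lemma}[Compactness]\label{lem:cpt}
The embedding $\mathcal X\subset C(\overline Q)$ is compact. In particular, for all $\delta>0$ there is $C_\delta$ with $\|V\|_\infty\le\delta\|V\|_{\mathcal X}+C_\delta\|V\|_{L^2(Q)}$. The same holds on any bounded time interval.
\end{lemma}

\begin{proof}
Let $\|V\|_{\mathcal X}\le1$ and let $M$ be the mean of $V$ over a time interval of length $s\le1$ containing $t$. Then $\|V(t)-M\|\le s$ and $\|M\|_{H^1}\le s^{-1/2}$. Hence $V(t)$ is bounded in the interpolation space $(L^2,H^1)_{2/3,\infty}\subset H^{3/5}(\Omega)$, which is compactly embedded in $C(\overline\Omega)$. The Ascoli theorem and the Ehrling lemma conclude the proof.
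\end{proof}

Since $H^1(\Omega)\subset L^\infty(\Omega)$, $\log a$ is Lipschitz continuous, and $U_1$ is constant, we have
\begin{equation}\label{eq:growth}
|\langle\cW'(V),\varphi\rangle|\le C(1+\cW(V))\|\varphi\|_{H^1},\qquad \cW(V+sU_1)\le\e^{C|s|}\cW(V).
\end{equation}
For $Z=(U,P)$ and $\bar Z=(\bar U,\bar P)$, let $W(Z|\bar Z)=W(Z)-W(\bar Z)-DW(\bar Z)(Z-\bar Z)$, and define $DW(Z|\bar Z)$ analogously. As $W$ is quadratic in $P$ with smooth bounded coefficients, for $\bar Z$ in a bounded set and all $Z$ one has
\begin{equation}\label{eq:rel}
\begin{aligned}
&W(Z|\bar Z)\ge\tfrac14|P-\bar P|^2-C|U-\bar U|^2,\\
&|W(Z|\bar Z)|+|DW(Z|\bar Z)|\le C|Z-\bar Z|^2 .
\end{aligned}
\end{equation}
We also use the probability kernel $k_\eps(t)=\eps^{-2}t\,\e^{-t/\eps}$ for $t>0$, with $k_\eps(t)=0$ for $t\le0$.

\section{The minimizers}\label{sec:min}

In this section, $T\in[3,\infty]$ and $\nu\in[0,1]$, and the initial position belongs to
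\[
\mathcal D=\{U_0\in W^{1,\infty}(\Omega;\R^2):\ \|U_0\|_\infty+\|U_0'\|_\infty\le20\}.
\]
Constants do not depend on $\eps$, $\nu$, or $U_0\in\mathcal D$.

\subsection{Existence and a priori estimates}
The following is a version of the approximate energy inequality of \cite{ST12,ST16}. We give the proof, since our $\cW$ is not covered there.

\begin{lemma}[Energy estimates]\label{lem:energy}
There are $\eps_*,C>0$ such that, for $\eps\le\eps_*$, the functional $I_\eps$ admits minimizers on $K(U_0)$. Each minimizer $U$ satisfies
\begin{align}
&\frac12\|U_t(t_0)\|^2+\int_{t_0}^Tk_\eps(t-t_0)\cW(U)\d t+\nu\int_0^{t_0}\|U_t\|^2\d t\le\frac12\|U_1\|^2+\cW(U_0)+C\eps,\label{eq:energy}\\
&\int_J\cW(U)\d t\le C(|J|+\eps),\qquad \eps\int_0^T\|U_{tt}\|^2\d t\le C\label{eq:local}
\end{align}
for all $t_0\in[0,T)$ and all bounded intervals $J\subset(0,T)$. In particular, $\|U\|_{\mathcal X}\le C$.
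\end{lemma}

\begin{proof}
Minimizing sequences converge, up to subsequences, weakly and, by Lemma \ref{lem:cpt}, locally uniformly. Hence the Direct Method applies. Let $U$ be a minimizer and write $I_\eps(U)=\int_0^T\e^{-t/\eps}L(t)\d t$. Comparing with $U_0+tU_1$, we get
\begin{equation}\label{eq:level}
I_\eps(U)\le\eps\cW(U_0)+C\eps^2 .
\end{equation}

We first compare with $U((1-s)t)+stU_1$ for small $s>0$. By \eqref{eq:growth} and the convexity of $\|\cdot\|^2$, its cost is at most $\int_0^T\e^{-t/\eps+Cst}L((1-s)t)\d t+Cs\eps^2$. A change of variables gives, for $C\eps\le1/2$,
\[
(1-s)I_\eps(U)\le\int_0^T\e^{-t/\eps}\,\e^{-s(1-C\eps)t/\eps}L(t)\d t+Cs\eps^2 .
\]
We rearrange, divide by $s$, and let $s\to0$. The Fatou lemma and \eqref{eq:level} yield
\begin{equation}\label{eq:initial}
\int_0^Tk_\eps L\d t\le\cW(U_0)+C\eps .
\end{equation}

Next, let $g(0)=g'(0)=0$ and $g''=\eps^{-1}\e^{t/\eps}\mathbf 1_{(0,t_0)}$. Then $g\ge0$ and $g'$ is bounded. For small $s>0$, set $\phi(t)=t-sg(t)$ and $\psi=\phi^{-1}$. We have $U\circ\phi\in K(U_0)$ and $\phi(T)\le T$. Therefore $I_\eps(U)\le I_\eps(U\circ\phi)\le F(s)$, where
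\[
F(s)=\int_0^T\e^{-\psi/\eps}\Big(\frac{\eps^2}2\|\phi'(\psi)^2U_{tt}+\phi''(\psi)U_t\|^2+\frac{\eps\nu}2\phi'(\psi)^2\|U_t\|^2+\cW(U)\Big)\psi'\d t .
\]
As $F(0)=I_\eps(U)$, the right derivative of $F$ at $0$ is nonnegative. We can differentiate under the integral sign by \eqref{eq:level}-\eqref{eq:initial}, and find
\[
0\le\int_0^T\Big((\e^{-t/\eps}g)'L-\e^{-t/\eps}g'\big(2\eps^2\|U_{tt}\|^2+\eps\nu\|U_t\|^2\big)-\eps^2\e^{-t/\eps}g''\,(U_{tt},U_t)\Big)\d t .
\]
Here $(\e^{-t/\eps}g)'=\eps\big(k_\eps(t)-k_\eps(t-t_0)\big)$. Moreover $g'\ge0$, and $\e^{-t/\eps}g'=1-\e^{-t/\eps}$ on $(0,t_0)$. Dividing by $\eps$ and using \eqref{eq:initial}, we obtain
\begin{multline*}
\frac12\|U_t(t_0)\|^2+\int_{t_0}^Tk_\eps(t-t_0)L\d t+\int_0^{t_0}(1-\e^{-t/\eps})\big(2\eps\|U_{tt}\|^2+\nu\|U_t\|^2\big)\d t\\
\le\frac12\|U_1\|^2+\cW(U_0)+C\eps .
\end{multline*}
In particular $\|U_t\|\le C$, and \eqref{eq:energy} follows. The bound on $U_{tt}$ follows by adding \eqref{eq:level}. Since $k_\eps\ge1/(C\eps)$ on $[\eps,2\eps]$, estimates \eqref{eq:energy} and \eqref{eq:level} bound the integral of $\cW(U)$ over any interval of length $\eps$ by $C\eps$. This proves \eqref{eq:local}.
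\end{proof}

\subsection{Comparison with smooth solutions}
By a \emph{smooth solution} we mean $\bar U\in C^\infty(\overline Q;\R^2)$ solving \eqref{eq:u}-\eqref{eq:w}, with $\bar U_t(0)=U_1$ and $\bar U_x=0$ on $\partial\Omega$.

\begin{proposition}[Stability]\label{prop:stab}
Let $\bar U$ be a smooth solution, let $U_0\in\mathcal D$, and let $U_\eps$ be any minimizers of $I_\eps$ on $K(U_0)$. Then
\[
\limsup_{\eps\to0}\|U_\eps-\bar U\|_{L^2(Q)}\le\bar C\,\|U_0-\bar U(0)\|_{H^1},
\]
where $\bar C$ depends only on a bound for $\|\bar U\|_{C^2}$.
\end{proposition}

\begin{proof}
Write $U=U_\eps$ and $E(U)=\frac12\|U_t\|^2+\cW(U)$. Let $\vartheta(t)=\e^{-\lambda t}-\e^{-3\lambda}$, with $\lambda\ge1$ to be chosen. We multiply \eqref{eq:energy} by $-\vartheta'(t_0)$ and integrate over $(0,3)$. The function $k_\eps*(\vartheta'\mathbf 1_{(0,3)})$ converges to $\vartheta'$ uniformly on $[\delta,3]$ for all $\delta>0$, and $\int_0^\delta\cW(U)\d t\le C(\delta+\eps)$. Hence
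\begin{equation}\label{eq:E}
\int_0^3\big(-\vartheta'E(U)+\nu\vartheta\|U_t\|^2\big)\d t\le\vartheta(0)E(U)|_{t=0}+o(1).
\end{equation}

Let $\varphi\in C^\infty(\overline Q;\R^2)$ vanish at $t=3$, and extend it by zero in time. The variation $\int_0^t(t-r)\e^{r/\eps}\varphi(r)\d r$ preserves the initial conditions. With $j_\eps(t)=\eps^{-1}\e^{-t/\eps}\mathbf 1_{t>0}$, the corresponding Euler-Lagrange equation reads
\[
\int_0^T\big((U_{tt},\varphi)+\nu(U_t,j_\eps*\varphi)+\langle\cW'(U),k_\eps*\varphi\rangle\big)\d t=0 .
\]
Both convolutions are bounded in $H^1(\Omega)$, converge to $\varphi$ uniformly on $[\delta,3]$, and decay exponentially in $(t-3)/\eps$ for $t>3$. By \eqref{eq:growth} and \eqref{eq:local} we infer
\begin{equation}\label{eq:M}
\int_0^3\big(-(U_t,\varphi_t)+\nu(U_t,\varphi)+\langle\cW'(U),\varphi\rangle\big)\d t=(U_1,\varphi(0))+o(1).
\end{equation}
The solution $\bar U$ satisfies \eqref{eq:E} and \eqref{eq:M} with equality and without error terms.

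Set $V=U-\bar U$, $Z=(U,U_x)$, and $\bar Z=(\bar U,\bar U_x)$, and consider the relative energy
\[
H=\frac12\|V_t\|^2+\int_\Omega W(Z|\bar Z)\d x=E(U)-E(\bar U)-(V_t,\bar U_t)-\langle\cW'(\bar U),V\rangle .
\]
We treat the first two terms by \eqref{eq:E} and the third by \eqref{eq:M} with $\varphi=\vartheta\bar U_t$. For the last one we use
\[
\frac{\mathrm d}{\mathrm dt}\langle\cW'(\bar U),V\rangle=-(\bar U_{tt}+\nu\bar U_t,V_t)+\int_\Omega D^2W(\bar Z)\bar Z_t\cdot(Z-\bar Z)\d x .
\]
This gives
\[
\int_0^3-\vartheta'H\d t\le\vartheta(0)H(0)+\int_0^3\vartheta\Big(\int_\Omega DW(Z|\bar Z)\cdot\bar Z_t\d x-\nu\|V_t\|^2\Big)\d t+o(1).
\]
Let $N=\|V_t\|^2+\|V\|_{H^1}^2$. An integration by parts shows that
\[
\lambda\int_0^3\e^{-\lambda t}\|V\|^2\d t\le\|V(0)\|^2+\int_0^3\e^{-\lambda t}N\d t .
\]
Together with \eqref{eq:rel}, the last two inequalities imply
\[
\lambda\int_0^3\e^{-\lambda t}N\d t\le\bar C\|V(0)\|_{H^1}^2+\bar C\int_0^3\e^{-\lambda t}N\d t+o(1),
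\]
with $\bar C$ independent of $\lambda$. We conclude by choosing $\lambda=\bar C+1$.
\end{proof}

\subsection{Oscillations in the data}
The next statement is the only information on the minimizers needed for the failure of the limit. The perturbation of the datum is small in $L^\infty$, but it need not be small in energy.

\begin{proposition}[Shadowing]\label{prop:shadow}
Let $\bar U$ be a smooth solution with $\bar U(0)\in\mathcal D$, and let $\tau>0$. There is $\bar\eps\in(0,\eps_*]$ with the following property. For every $\underline\eps\in(0,\bar\eps)$ there is $\delta>0$ such that, if
\[
\eps\in[\underline\eps,\bar\eps],\qquad U_0\in\mathcal D,\qquad\|U_0-\bar U(0)\|_\infty\le\delta,
\]
then every minimizer $U$ of $I_\eps$ on $K(U_0)$ satisfies $\|U-\bar U\|_{C(\overline Q)}\le\tau$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:stab} and Lemmas \ref{lem:cpt}-\ref{lem:energy}, we can choose $\bar\eps$ so that all minimizers on $K(\bar U(0))$ with $\eps\le\bar\eps$ are within $\tau/2$ of $\bar U$ in $C(\overline Q)$.

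Suppose that no $\delta$ exists for some $\underline\eps$. Then there are $\eps_i\to\eps\in[\underline\eps,\bar\eps]$, data $U_0^i\in\mathcal D$ converging uniformly to $\bar U(0)$, and minimizers $U^i$ of $I_{\eps_i}$ on $K(U_0^i)$ at distance larger than $\tau$ from $\bar U$. By Lemmas \ref{lem:cpt}-\ref{lem:energy}, a subsequence converges weakly and locally uniformly to some $U\in K(\bar U(0))$, and $I_\eps(U)\le\liminf I_{\eps_i}(U^i)$.

Let $V$ minimize $I_\eps$ on $K(\bar U(0))$. Fix a smooth $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$, and set
\[
V^i=V+\chi(t/s_i)\big(U_0^i-\bar U(0)\big)\in K(U_0^i),\qquad s_i=\|U_0^i-\bar U(0)\|_\infty^{1/2}+1/i .
\]
Then $V^i-V$ vanishes for $t\ge s_i$ and tends to $0$ uniformly. Moreover,
\[
\int_0^T\|(V^i-V)_{tt}\|^2\d t\le Cs_i^{-3}s_i^4\to0,\qquad\int_0^T\|(V^i-V)_x\|^2\d t\le Cs_i\to0 .
\]
Using the bounds of Lemma \ref{lem:energy} for $V$, we get $I_{\eps_i}(V^i)\to I_\eps(V)$. Hence $I_\eps(U)\le I_\eps(V)$, so that $U$ is a minimizer on $K(\bar U(0))$. Its distance from $\bar U$ is at least $\tau$, which contradicts the choice of $\bar\eps$.
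\end{proof}

\section{Concentrating smooth solutions}\label{sec:conc}

This section deals with the equation only. We let $\ell\in(0,1)$ be small and $0\le\nu\le\ell$. Constants, including those in the symbol $O(\cdot)$, do not depend on $\ell$, on $\nu$, or on the data introduced below.

Set $c(u)=a(u,0)^{1/2}$. Then $c'\le0$, $c(-1)=4$, and $c=1$ on $[0,\infty)$. Let
\[
\mathcal H=\{h\in C_c^\infty(0,\ell):\ -1\le h\le5\}.
\]
For $h\in\mathcal H$ we define $U_0^h=(u_0,-2)\in\mathcal D$ by
\begin{equation}\label{eq:data}
\int_{-1}^{u_0(x)}c(s)\d s=\int_{-\infty}^xh(s)\d s,\qquad\text{so that}\quad c(u_0)u_0'=h .
\end{equation}
We solve \eqref{eq:u}-\eqref{eq:w} on the whole line with data $(U_0^h,U_1)$. All speeds are at most $5$. Hence, for $t\le3$, the solution is locally constant in space outside $[-15,16]$, and the Neumann conditions on $\partial\Omega$ hold. For $h=0$ the solution is
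\[
U^\circ(t)=(-1,-2)+U_1\int_0^t\e^{-\nu s}\d s=(t-1,t-2)+O(\ell).
\]
We use the standard fact that smooth solutions exist locally in time and can be continued as long as $U_t$ and $U_x$ stay bounded. This is seen by writing the system in diagonal first-order form: since the speeds depend on $U$ only, higher derivatives solve linear equations with bounded coefficients.

\subsection{Characteristic coordinates}
For $t\le2$ we have $w=w^\circ(t)\le0$, and $u$ solves the scalar equation
\begin{equation}\label{eq:scalar}
u_{tt}+\nu u_t=c(u)(c(u)u_x)_x .
\end{equation}
Let $D_\pm=\partial_t\pm c\,\partial_x$, $R=D_+u$, and $S=D_-u$. Initially, $R=1+h$ and $S=1-h$. Equation \eqref{eq:scalar} gives
\[
D_+S=\frac{c'}{4c}(S^2-R^2)-\frac\nu2(R+S),\qquad D_-R=\frac{c'}{4c}(R^2-S^2)-\frac\nu2(R+S).
\]
As long as $u$ is smooth, we label the point $(t,x)$ by the initial positions $\xi\le\eta$ of the characteristics of $D_+$ and $D_-$ through it. Following \cite{BZ}, we pass to variables that stay bounded when the wave breaks:
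\[
p=\sqrt{2x_\xi},\qquad q=\sqrt{2x_\eta},\qquad\sigma=Sp,\qquad\varrho=Rq .
\]
Since $x_\xi=-ct_\xi$ and $x_\eta=ct_\eta$, we have $\partial_\eta=\frac{q^2}{2c}D_+$ and $\partial_\xi=-\frac{p^2}{2c}D_-$. Put
\[
\gamma=\frac{c'(u)}{8c(u)^2}\le0,\qquad\omega=\varrho p-\sigma q,\qquad\mu=\varrho p+\sigma q .
\]
The identity $t_{\xi\eta}=t_{\eta\xi}$ reads $x_{\xi\eta}=\gamma pq\omega$. Combining it with the equations for $R$ and $S$, we find
\begin{equation}\label{eq:goursat}
\begin{aligned}
&p_\eta=\gamma q\omega,\qquad\sigma_\eta=-\gamma\varrho\omega-\frac{\nu q\mu}{4c},\qquad u_\eta=\frac{\varrho q}{2c},\\
&q_\xi=\gamma p\omega,\qquad\varrho_\xi=-\gamma\sigma\omega+\frac{\nu p\mu}{4c}.
\end{aligned}
\end{equation}
On the diagonal $\xi=\eta$ the data are $p=q=1$, $\sigma=1-h$, $\varrho=1+h$, and $u=u_0$. Time is recovered as $t(\xi,\eta)=\int_\xi^\eta q^2/(2c)\d\eta'$.

We now study \eqref{eq:goursat} on its own, regardless of the signs of $p$ and $q$. Let $v$ solve $v'=1/(2c(v))$ with $v(0)=-1$, and let $s_1$ be given by $v(s_1)=2$. We work on the strip $\Delta=\{0\le\eta-\xi\le s_1\}$, where we abbreviate
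\[
v=v(\eta-\xi),\qquad r=\tfrac12\sqrt{c(v)}\in[\tfrac12,1].
\]

\begin{lemma}[The breaking threshold]\label{lem:goursat}
If $\ell$ is small, then for all $h\in\mathcal H$ system \eqref{eq:goursat} has a unique smooth solution on $\Delta$. It is bounded by $C$, and
\begin{equation}\label{eq:expansion}
\begin{aligned}
&u=v+O(\ell),\qquad t=v+1+O(\ell),\qquad q=1+\tfrac12(1-r)h(\eta)+O(\ell),\\
&p=1-\tfrac12(1-r)h(\xi)+O(\ell),\qquad\sigma=1-\tfrac12(1+r)h(\xi)+O(\ell).
\end{aligned}
\end{equation}
Moreover, there are smooth functions $\beta_h=1/4+O(\ell)$ and $h^*=4+O(\ell)$ on $\R$ such that
\begin{equation}\label{eq:margin}
p(\xi,\xi+s_1)=\beta_h(\xi)\big(h^*(\xi)-h(\xi)\big).
\end{equation}
For $h,\tilde h\in\mathcal H$ and the same $\nu$, one has
\begin{equation}\label{eq:lip}
\|h^*-\tilde h^*\|_\infty\le C_*\|h-\tilde h\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
System \eqref{eq:goursat} is semilinear hyperbolic with constant speeds, so that it is enough to bound its solution a priori. Let $z=(p,\sigma)$ and $\zeta=(q,\varrho)$. Then
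\[
\partial_\eta|z|^2-\partial_\xi|\zeta|^2=-\frac{\nu\mu^2}{2c}\le0 .
\]
Integrating over the triangle with vertices $(\xi,\xi)$, $(\xi,\eta)$, and $(\eta,\eta)$, we get
\[
\int_\xi^\eta|\zeta(\xi,\eta')|^2\d\eta'+\int_\xi^\eta|z(\xi',\eta)|^2\d\xi'\le C .
\]
The equation for $z$ is linear in $z$, with coefficients bounded by $C|\zeta|^2$, and symmetrically for $\zeta$. The Gronwall lemma bounds $z$ and $\zeta$, and hence $u$.

Consider now two solutions, with parameters $(h,\nu)$ and $(\tilde h,\tilde\nu)$. We denote their differences by $\delta z$, $\delta\zeta$, $\delta u$, and $\delta h$, and set $d=\|\delta h\|_{L^1}+|\nu-\tilde\nu|$. By \eqref{eq:data}, $|\delta u|\le d$ on the diagonal. The Gronwall lemma along coordinate lines gives
\begin{align*}
|\delta u(\xi,\eta)|&\le Cd+C\int_\xi^\eta|\delta\zeta|(\xi,\eta')\d\eta',\\
|\delta z(\xi,\eta)|&\le C_1|\delta h(\xi)|+Cd+C\int_\xi^\eta(|\delta\zeta|+|\delta u|)(\xi,\eta')\d\eta',\\
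|\delta\zeta(\xi,\eta)|&\le C_1|\delta h(\eta)|+Cd+C\int_\xi^\eta(|\delta z|+|\delta u|)(\xi',\eta)\d\xi' .
\end{align*}
Let $f(s)$ be the smallest number such that, for $\eta-\xi\le s$,
\[
|\delta u|\le f(s),\qquad|\delta z|\le C_1|\delta h(\xi)|+f(s),\qquad|\delta\zeta|\le C_1|\delta h(\eta)|+f(s).
\]
The terms containing $\delta h$ are integrated in their own variable above. Therefore $f(s)\le Cd+C\int_0^sf$, and $f\le Cd$.

Write $z(\xi,\eta)=\Psi(\xi,\eta)z(\xi,\xi)$, where $\Psi$ is the fundamental matrix of the linear equation for $z$. We have just shown that the coefficients of this equation differ by at most $Cd$ in $L^1(\mathrm d\eta)$, for every $\xi$. Hence
\begin{equation}\label{eq:Psi}
|\Psi-\tilde\Psi|\le Cd\quad\text{on }\Delta .
\end{equation}
The same holds for the fundamental matrix of the equation for $\zeta$.

For $\tilde h=0$ and $\tilde\nu=0$, the solution is $\tilde z=\tilde\zeta=(1,1)$, $\tilde u=v$, and $d\le6\ell$. The associated linear equation for $z$ is $p_\eta=\gamma(p-\sigma)=-\sigma_\eta$. Along its solutions $p+\sigma$ is constant, and $p-\sigma$ is proportional to $r$ because $r_\eta=2\gamma r$. Thus
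\[
\tilde\Psi\,(1,1-s)=\big(1-\tfrac12(1-r)s,\ 1-\tfrac12(1+r)s\big)\qquad\text{for all }s\in\R .
\]
The computation for $\zeta$ is symmetric, and \eqref{eq:expansion} follows. Eventually, let
\[
\beta_h=\Psi_{12},\qquad h^*=(\Psi_{11}+\Psi_{12})/\Psi_{12},
\]
both evaluated at $(\xi,\xi+s_1)$, where $r=1/2$. Then \eqref{eq:margin} holds, and the remaining claims follow from \eqref{eq:Psi}.
\end{proof}

\subsection{Data below the threshold}
We show that data with $h<h^*$ give smooth solutions, and that their energy concentrates if $h$ is close to $h^*$.

\begin{lemma}[Concentration]\label{lem:conc}
There is $m_*>0$ such that the following holds for small $\ell$. Let $h\in\mathcal H$, $m\in(0,1/80]$, and an open set $A\subset(0,\ell)$ satisfy
\begin{equation}\label{eq:near}
h^*-h\ge m/2\ \text{ on }\R,\qquad h^*-h\le3m/2\ \text{ on }A .
\end{equation}
Then there is a smooth solution $U$ with $U(0)=U_0^h$, and
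\begin{equation}\label{eq:close}
\|U-U^\circ\|_{C(\overline Q)}\le C\sqrt\ell,\qquad\|U\|_{H^1(Q)}\le C .
\end{equation}
If $m\le m_*$, there is a measurable set $B\subset[2,3]\times[-16,16]$ whose time sections satisfy
\begin{equation}\label{eq:conc}
|B(t)|\le Cm^2,\qquad\int_{B(t)}u_x^2\d x\ge\frac{|A|}C\qquad\text{for all }t\in[2,3].
\end{equation}
\end{lemma}

\begin{proof}
As long as the solution is smooth, we have
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12\|U_t-U_t^\circ\|^2+\cW(U)\Big)\le\frac12\int_\Omega Da(U)\cdot U^\circ_t\,u_x^2\d x\le C\cW(U).
\]
Since $\cW(U_0^h)\le C\ell$, this gives $\|U_t-U^\circ_t\|+\|U-U^\circ\|_{H^1}\le C\sqrt\ell$, and hence \eqref{eq:close}. It remains to bound the first derivatives and to prove \eqref{eq:conc}.

\smallskip
\emph{The interval $[0,2]$.} We check that $p$ and $q$ are bounded away from $0$ on $\Delta$. By \eqref{eq:expansion}, $q\ge1/2$ everywhere, and $p\ge1/8$ whenever $h(\xi)\le3$. If $h(\xi)\ge3$, then $\sigma(\xi,\cdot)\le-1$, so that
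\[
p_\eta-\gamma\varrho q\,p=-\gamma\sigma q^2\le0 .
\]
In this case, $p(\xi,\eta)\ge p(\xi,\xi+s_1)/C\ge m/C$ by \eqref{eq:margin} and \eqref{eq:near}.

As long as the solution of \eqref{eq:scalar} is smooth, its characteristic variables coincide with the solution of Lemma \ref{lem:goursat}, by uniqueness. Since $t(\xi,\xi+s_1)=3+O(\ell)$, all points with $t\le2$ have their labels in $\Delta$. Hence $R=\varrho/q$ and $S=\sigma/p$ are bounded, and the solution is smooth on $[0,2]$. The bound $|R|\le C$ is independent of $m$.

On the line $t=2$ we have $v=1+O(\ell)$. For larger $\eta$ one thus has $u>0$ and $\gamma=0$, so that $p$ has already reached its final value \eqref{eq:margin}. Moreover, $\mathrm dx=p^2\d\xi$ along this line. Let $B(2)$ be the set of its points with $\xi\in A$. There, $h(\xi)\ge3$, so that $\sigma\le-1$, and $0<p\le m$. Therefore
\begin{equation}\label{eq:B2}
|B(2)|\le m^2,\qquad|S|\ge\frac1m\ \text{ on }B(2),\qquad\int_{B(2)}S^2\d x=\int_A\sigma^2\d\xi\ge|A| .
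\end{equation}

\smallskip
\emph{The interval $[2,3]$.} By \eqref{eq:close}, here $u>0$. Hence $a_u=0$, and the speed of $u$, which we now denote by $c=a(U)^{1/2}$, depends on $w$ only. We define $D_\pm$, $R$, and $S$ with this speed. The energy density $\mathcal E=\frac12|U_t|^2+W$ satisfies
\[
\mathcal E_t\le(c^2u_xu_t+25w_xw_t)_x .
\]
Integrate over a backward triangle whose sides have speeds $\pm5$. As $1\le c\le\sqrt{22}<5$, the flux through each side controls $u_x^2$. Thus $\int u_x^2\d t\le C$ along every characteristic of $w$. Since
\[
(\partial_t\pm5\partial_x)(w_t\mp5w_x)=-\nu w_t-\tfrac12a_wu_x^2,
\]
we obtain $|w_t|+|w_x|\le C$, and therefore $|c_t|+|c_x|\le C$.

The equation for $u$ now gives
\[
|D_+S|+|D_-R|\le C(|R|+|S|),\qquad\tfrac12(u_t^2+c^2u_x^2)_t-(c^2u_xu_t)_x\le Cu_x^2 .
\]
We integrate the second inequality over the region between the line $t=2$ and two backward characteristics of $u$ issuing from the same point. The flux through the characteristic of $D_-$ is $cS^2/2$, so that $\int S^2\d t\le C$ along it. The first inequality then yields $|R|\le C$, and in turn
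\[
|D_+S|\le C(1+|S|).
\]
Hence $S$ is bounded, and the solution is smooth on $[0,3]$.

Let $B(t)$ be the image of $B(2)$ under the flow of $\dot x=c$. This flow is bi-Lipschitz with constant $C$, and $1+|S|$ changes by at most a factor $C$ along it. If $m\le m_*$, then $|S|$ is so large on $B(t)$ that $|u_x|=|R-S|/(2c)\ge|S|/C$ there. Now \eqref{eq:conc} follows from \eqref{eq:B2}.
\end{proof}

\subsection{Approaching the threshold by oscillations}
Let $m_n=4^{-n}/80$. We say that $h\in\mathcal H$ is \emph{of level $n$} if
\[
-1+2^{-n}\le h\le5-2^{-n}
\]
and \eqref{eq:near} holds with $m=m_n$ and an open set $A\subset(0,\ell)$ of measure $|A|\ge(1+2^{-n})\ell/4$.

\begin{lemma}[Refinement]\label{lem:refine}
Let $\ell$ be small. Then there is a function of level $0$. If $h$ is of level $n$ and $\delta>0$, there is $\tilde h$ of level $n+1$ such that
\[
\|\tilde h-h\|_\infty\le2^{-n-1},\qquad\|U_0^{\tilde h}-U_0^h\|_\infty\le\delta .
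\]
\end{lemma}

\begin{proof}
We take $\ell$ so small that $|h^*-4|\le m_0/2$ for all $h\in\mathcal H$, and that $32C_*\ell\le1$. If $\chi\in C_c^\infty(0,\ell)$ takes values in $[0,1]$ and equals $1$ on an interval of length $\ell/2$, then $(4-m_0)\chi$ is of level $0$.

Let $h$ be of level $n$, with set $A$, and put $g=h^*-h-m_{n+1}$. Then $0<g\le5m_n/4$ on $A$. Choose $\chi\in C_c^\infty(A)$ with values in $[0,1]$, equal to $1$ on an open set of measure larger than $|A|-2^{-n-5}\ell$. Let $\theta$ be a smooth $1$-periodic function with mean $1$ and $0\le\theta\le2^{n+5}$, supported in an interval of length $2^{-n-4}$ in each period. For large $M$, we define
\[
\tilde h(x)=h(x)+\chi(x)g(x)\big(1-\theta(Mx)\big).
\]
We have $|\tilde h-h|\le\frac54m_n2^{n+5}=2^{-n-1}$, which gives the required bounds on $\tilde h$. Since $1-\theta$ has mean zero, the primitive of $\tilde h-h$ tends to $0$ uniformly as $M\to\infty$. By \eqref{eq:data}, so does $U_0^{\tilde h}-U_0^h$.

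The mean of $|1-\theta|$ is at most $2$. For large $M$ we thus have $\|\tilde h-h\|_{L^1}\le4\ell m_n$, and \eqref{eq:lip} implies
\begin{equation}\label{eq:drift}
\|\tilde h^*-h^*\|_\infty\le m_n/8=m_{n+1}/2 .
\end{equation}
On $A$ we have $\tilde h\le h+g$, and outside $A$ we have $\tilde h=h$. Hence $h^*-\tilde h\ge m_{n+1}$ on $\R$. Equality holds on the interior $\tilde A$ of the set $\{\chi=1,\ \theta(M\,\cdot)=0\}$, and $|\tilde A|\ge|A|-2^{-n-3}\ell$ for large $M$. Together with \eqref{eq:drift}, this shows that $\tilde h$ is of level $n+1$.
\end{proof}

\section{The causal limit}\label{sec_causallimit}\label{sec:causal}

We prove Theorem \ref{thm:main}.i-ii. Fix $\ell$ so small that the results of Section \ref{sec:conc} apply. Further smallness conditions, independent of $\nu$ and $T$, are imposed below and in Section \ref{sec:convex}. Set $\nu_0=\ell$.

\subsection{Choice of the data}
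We construct functions $h_j$ of level $\lfloor j/2\rfloor$ for $j\ge0$, and denote by $U^j$ the corresponding smooth solutions from Lemma \ref{lem:conc}. Let $h_0=h_1$ be of level $0$. Whenever $h_j$ has been defined, we choose $\eps_j>0$ below the threshold $\bar\eps$ that Proposition \ref{prop:shadow} assigns to $U^j$ and $\tau=2^{-j}$. For $j\ge1$ we also require $\eps_j\le\eps_{j-1}/2$.

Assume that $h_0,\dots,h_{j+1}$ are known. Let $\delta_j$ be given by Proposition \ref{prop:shadow} for $U^j$, $\tau=2^{-j}$, and $\underline\eps=\eps_{j+1}$. We obtain $h_{j+2}$ from $h_j$ by Lemma \ref{lem:refine}, in such a way that
\[
\|U^{j+2}(0)-U^j(0)\|_\infty\le\min_{i\le j}2^{i-j-1}\delta_i .
\]
The sequences $(h_{2n})$ and $(h_{2n+1})$ converge uniformly. By \eqref{eq:data}, $U^{2n}(0)$ and $U^{2n+1}(0)$ converge in $C^1(\overline\Omega)$ to some $U_0^{\rm e},U_0^{\rm o}\in\mathcal D$. Moreover, $U^j(0)$ is within $\delta_j$ of $U_0^{\rm e}$ if $j$ is even, and within $\delta_j$ of $U_0^{\rm o}$ if $j$ is odd.

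We take $\bU_0=(U_0^{\rm e},U_0^{\rm o})$. Theorem \ref{thm:main}.i follows from Lemmas \ref{lem:cpt}-\ref{lem:energy}. The minimizers of $\mathbf I_\eps$ are the pairs of minimizers of $I_\eps$, so that Proposition \ref{prop:shadow} gives
\begin{equation}\label{eq:track}
\eps\in[\eps_{j+1},\eps_j]\quad\Longrightarrow\quad
\begin{cases}
\|U_\eps^{\rm e}-U^j\|_{C(\overline Q)}\le2^{-j}&\text{if $j$ is even},\\
\|U_\eps^{\rm o}-U^j\|_{C(\overline Q)}\le2^{-j}&\text{if $j$ is odd},
\end{cases}
\end{equation}
for every minimizer $(U_\eps^{\rm e},U_\eps^{\rm o})$. These intervals cover $(0,\eps_0]$.

\subsection{Passage to the limit}
Let $\bU$ be a limit of minimizers along some sequence $\eps\to0$. By Theorem \ref{thm:main}.i, the convergence is uniform on $\overline Q$. Up to a subsequence, the indices $j$ in \eqref{eq:track} have a fixed parity. Let $U=(u,w)$ be the corresponding block of $\bU$. By \eqref{eq:track} and \eqref{eq:close}, along a subsequence of indices,
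\[
U^j\to U\quad\text{uniformly on $\overline Q$ and weakly in }H^1(Q).
\]

Let $G=[5/2,11/4]\times[-16,16]$, and fix $\varphi\in C_c^\infty(Q)$ with $\varphi\ge0$ and $\varphi=1$ on $G$. If $\ell$ is small, \eqref{eq:close} shows that $u^j>0$ and $1/4\le w^j\le1$ on $G$. Hence, on $G$,
\[
a_w(U^j)=-\frac{b_2'(w^j)}{b(U^j)^2}\ge-b_2'(1/4)>0 .
\]
For large $j$, let $B_j$ be the set provided by Lemma \ref{lem:conc}. Since $a_w\ge0$ everywhere, \eqref{eq:conc} gives
\[
\int_Q\varphi\,a_w(U^j)(u^j_x)^2\ge\int_{Q\setminus B_j}\varphi\,a_w(U^j)(u^j_x)^2+\frac\ell C .
\]
As $|B_j|\to0$, the functions $u^j_x\mathbf 1_{Q\setminus B_j}$ converge weakly to $u_x$ in $L^2(Q)$. By lower semicontinuity,
\[
\liminf_{j}\int_Q\varphi\,a_w(U^j)(u^j_x)^2\ge\int_Q\varphi\,a_w(U)u_x^2+\frac\ell C .
\]
Each $U^j$ solves \eqref{eq:w}, whose remaining terms are linear. Testing by $\varphi$ and passing to the limit, we conclude that
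\begin{equation}\label{eq:defect}
\int_Q\Big(w\,(\varphi_{tt}-\nu\varphi_t-25\varphi_{xx})+\frac12a_w(U)u_x^2\,\varphi\Big)\d x\d t\le-\frac\ell{2C}<0 .
\end{equation}
Thus $U$ violates \eqref{eq:w}, and Theorem \ref{thm:main}.ii is proved. \qed

\section{Convex energies}\label{sec:convex}

Throughout this section, $T=3$.

\subsection{The convex functional}
The segment $\Sigma=\{(t-1,t-2):\ t\in[0,3]\}$ is contained in the open set
\[
\mathcal O=\{b>1/20,\ u<3,\ w>-3\},
\]
because $b\ge1/16$ on $\Sigma$. Fix a compact neighborhood $\mathcal N\subset\mathcal O$ of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{thm:main}.iii]
Let $U_0$ be either $U_0^{\rm e}$ or $U_0^{\rm o}$, and let $U_\eps$ be any minimizers of $I_\eps$ on $K(U_0)$. By \eqref{eq:data}, $\|U_0-U^\circ(0)\|_{H^1}\le C\sqrt\ell$. Proposition \ref{prop:stab} with $\bar U=U^\circ$ and Lemmas \ref{lem:cpt}-\ref{lem:energy} yield
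\[
\limsup_{\eps\to0}\|U_\eps-U^\circ\|_{C(\overline Q)}\le C\delta+C_\delta\sqrt\ell\qquad\text{for all }\delta>0,
\]
with constants independent of $\ell$ and $\nu$. We choose first $\delta$ and then $\ell$ small. After reducing $\eps_0$, every minimizer with $\eps\le\eps_0$ takes values in $\mathcal N$.

Let $V\in K(U_0)$, which is bounded by Lemma \ref{lem:cpt}. For small $s>0$, the function $V_s=U_\eps+s(V-U_\eps)$ takes values in $\mathcal O$, where $W=W^{\rm c}$. Therefore
\[
I^{\rm c}_\eps(U_\eps)=I_\eps(U_\eps)\le I_\eps(V_s)=I^{\rm c}_\eps(V_s)\le(1-s)I^{\rm c}_\eps(U_\eps)+sI^{\rm c}_\eps(V).
\]
Hence $U_\eps$ minimizes $I^{\rm c}_\eps$. Uniqueness for both functionals follows from the strict convexity of $I^{\rm c}_\eps$.
\end{proof}

\subsection{Systems in divergence form}
We encode the values of $U$ in derivatives with respect to a second space variable $y\in\mathbb T$.

\begin{proof}[Proof of Theorem \ref{thm:div}]
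It is enough to describe one block, with values in $\mathbb C^2\simeq\R^4$, for $\widehat W$ is then the sum of two copies. For $P,\Pi\in\mathbb C^2$, standing for $\partial_xV$ and $\partial_yV$, set
\begin{align*}
\hat b(\Pi)&=b_1(3-|\Pi_1|)+b_2(|\Pi_2|-3),\\
\widehat W(P,\Pi)&=\sup_{r\ge0}\Big(r|P_1|-\frac12\hat b(\Pi)r^2\Big)+\frac{25}2|P_2|^2 .
\end{align*}
The function $\hat b$ is concave, because $b_1$ is concave and nondecreasing, while $b_2$ is concave and nonincreasing. It is smooth, because each of its terms is constant for $|\Pi_i|\le3$. Thus $\widehat W$ is convex and lower semicontinuous, and it is smooth on the interior $\{\hat b>0\}$ of its domain.

To a real pair $U=(u,w)$ we associate $\Lambda U=\e^{\mathrm iy}(3-u,3+w)$. If $U$ takes values in $\mathcal O$, then
\begin{equation}\label{eq:reduce}
\widehat W(\nabla\Lambda U)=W(U,U_x).
\end{equation}
We take the initial position $\Lambda U_0$ and the initial velocity $\e^{\mathrm iy}(-1,1)$, with $U_0\in\{U_0^{\rm e},U_0^{\rm o}\}$. Let $\widehat I_\eps$ be the corresponding WIDE functional, defined on the analogue of $K(U_0)$ over $\Omega\times\mathbb T$.

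The functional and the data are invariant under the compact group generated by
\[
V(y)\mapsto\e^{-\mathrm is}V(y+s),\quad s\in\mathbb T,\qquad\text{and}\qquad V(y)\mapsto\overline{V(-y)} .
\]
By the Jensen inequality, averaging a competitor over this group does not increase $\widehat I_\eps$. The average has the form $\Lambda U$ with $U\in K(U_0)$. The functional $U\mapsto\widehat I_\eps(\Lambda U)$ is convex, and by \eqref{eq:reduce} it equals $2\pi I_\eps$ on functions with values in $\mathcal O$. The argument of the previous proof shows that $U_\eps$ minimizes it. By strict convexity, $V_\eps=\Lambda U_\eps$ is the unique minimizer of $\widehat I_\eps$.

Every limit point of $V_\eps$ is hence of the form $V=\Lambda U$, where $U\in H^1(Q)$ takes values in $\mathcal N$. In particular, $\hat b(\partial_yV)>1/20$ and $D\widehat W(\nabla V)$ is integrable. Test \eqref{eq:div} by $\e^{\mathrm iy}(0,\varphi)$, with $\varphi$ as in \eqref{eq:defect}. Differentiating \eqref{eq:reduce} with respect to $w$, we see that the result is $2\pi$ times the left-hand side of \eqref{eq:defect}. For at least one of the two blocks this is negative, so that \eqref{eq:div} fails.
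\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMS} G.~Akagi, V.~B\"ogelein, A.~Marveggio, U.~Stefanelli. Weighted Inertia-Dissipation-Energy approach to doubly nonlinear wave equations. arXiv:2401.08856.

\bibitem{AH} G.~Al\`i, J.~K.~Hunter. Orientation waves in a director field with rotational inertia. \emph{Kinet. Relat. Models} 2 (2009), 1--37.

\bibitem{BZ} A.~Bressan, Y.~Zheng. Conservative solutions to a nonlinear variational wave equation. \emph{Comm. Math. Phys.} 266 (2006), 471--497.

\bibitem{Da} C.~M.~Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DD} G.~Dal Maso, L.~De Luca. A minimization approach to the wave equation on time-dependent domains. \emph{Adv. Calc. Var.} 13 (2020), 425--436.

\bibitem{DS} E.~Davoli, U.~Stefanelli. Dynamic perfect plasticity as convex minimization. \emph{SIAM J. Math. Anal.} 51 (2019), 672--730.

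\bibitem{DG} E.~De Giorgi. Conjectures concerning some evolution problems. \emph{Duke Math. J.} 81 (1996), 255--268.

\bibitem{GW} Z.~Geng, C.~Wang. On variational approximations for wave maps. arXiv:2605.17536.

\bibitem{GHZ} R.~T.~Glassey, J.~K.~Hunter, Y.~Zheng. Singularities of a variational wave equation. \emph{J. Differential Equations} 129 (1996), 49--78.

\bibitem{HS} J.~K.~Hunter, R.~Saxton. Dynamics of director fields. \emph{SIAM J. Appl. Math.} 51 (1991), 1498--1521.

\bibitem{LS} M.~Liero, U.~Stefanelli. Weighted Inertia-Dissipation-Energy functionals for semilinear equations. \emph{Boll. Unione Mat. Ital. (9)} 6 (2013), 1--27.

\bibitem{ST12} E.~Serra, P.~Tilli. Nonlinear wave equations as limits of convex minimization problems: proof of a conjecture by De Giorgi. \emph{Ann. of Math. (2)} 175 (2012), 1551--1574.

\bibitem{ST16} E.~Serra, P.~Tilli. A minimization approach to hyperbolic Cauchy problems. \emph{J. Eur. Math. Soc.} 18 (2016), 2019--2044.

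\bibitem{St} U.~Stefanelli. The De Giorgi conjecture on elliptic regularization. \emph{Math. Models Methods Appl. Sci.} 21 (2011), 1377--1394.

\bibitem{TT} L.~Tentarelli, P.~Tilli. De Giorgi's approach to hyperbolic Cauchy problems: the case of nonhomogeneous equations. \emph{Comm. Partial Differential Equations} 43 (2018), 677--698.

\end{thebibliography}

\end{document}
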